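\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\tb}{{\mathsf t}}
\newcommand{\hel}{{\mathsf h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\TBR}{d_{\mathrm{TBR}}}
\newcommand{\SPR}{d_{\mathrm{SPR}}}
\newcommand{\rSPR}{d_{\mathrm{rSPR}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title{Subtree transfer distance between two random binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

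\begin{abstract}
Let $d$ be the number of subtree transfers needed to turn a random
binary tree with $n+1$ labelled leaves into an independent one. For
the uniform model and for the Yule--Harding model, we prove that
$(n-d)/n^{2/3}$ converges in $L^1$ to a positive constant, which is
the same for the TBR, SPR and rooted SPR distances. Cutting the trees
into regions leads to a packing problem on a sparse random bipartite
graph. We show that this problem has a limit by gradually replacing
the random graph with a planted one.
\end{abstract}

\keywords{random binary tree, subtree prune and regraft, agreement
forest, sparse random graph}
\subjclass[2020]{60C05, 05C05, 05C80, 92D15}

\maketitle

\section{Introduction}

The comparison of two trees by means of subtree transfers goes back to
the work of Hein \cite{h90} on recombination. Given a binary tree with
leaves labelled $0,\ldots,n$, cut an edge and attach the detached
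subtree somewhere else. The least number of such moves that turn one
tree into another is their subtree prune and regraft distance $\SPR$.
Two variants are in common use: the rooted distance $\rSPR$ and the
tree bisection and reconnection distance $\TBR$. We are interested in
the value of these distances for two unrelated trees.

Allen and Steel \cite{as01} expressed $\TBR$ in terms of agreement
forests, and Bordewich and Semple \cite{bs05} did the same for
$\rSPR$. The largest possible distance is $n-\Theta(\sqrt n)$, see
Ding, Gr\"unewald and Humphries \cite{dgh11} for the unrooted
distances and Atkins and McDiarmid \cite{am19} for the rooted one. For
two independent uniform trees $T_n$ and $T'_n$, and for $d$ any of the
three distances, it is proved in \cite{am19} that
\begin{equation}\label{eq:am}
\E[d(T_n,T'_n)]=n-\Theta(n^{2/3}).
\end{equation}
The constants in the upper and lower bounds are different. To our
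knowledge, it was not known whether the second term has a limit after
normalization.

The purpose of this paper is to settle this question. We prove (see
Theorem \ref{thm:main}) that there is a constant $\kappa\in(0,+\infty)$,
common to the three distances, such that
\[
\frac{n-d(T_n,T'_n)}{n^{2/3}}
\;\xrightarrow[n\to+\infty]{L^1}\;\kappa .
\]
The same holds for Yule--Harding trees, with their own constant. Our
proof does not give the value of $\kappa$.

Let us first explain where the exponent comes from. One saves a move
for each pair in a family of pairs of leaves whose connecting paths are
disjoint in both trees. Cut each tree into $m$ regions of about $n/m$
leaves. Then about $n^2/m^2$ pairs lie within one region in both
trees, and each of them can be viewed as an edge between a region of
$T_n$ and a region of $T'_n$. The resulting bipartite graph has mean
degree of order one when $m$ is of order $n^{2/3}$. We then have to
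select as many of its edges as possible, subject to a constraint at
each vertex.

Limits for optimization problems on sparse random graphs are usually
obtained by the interpolation method of Guerra and Toninelli
\cite{gt02}, see Bayati, Gamarnik and Tetali \cite{bgt13} and Salez
\cite{s16}. This method needs a convexity property that bipartite
problems lack. For dense Gaussian models, the convexity assumption was
removed recently by Chen, Issa and Mourrat \cite{cim26} and by Ho
\cite{h26}. These results do not cover sparse graphs, and most of our
work goes into the convergence of the packing problem (Theorem
\ref{thm:packing}).

The idea is the following. Call a graph planted if its half-edges carry
hidden colours and are matched at random according to these colours.
Starting from a uniform graph with an optimal solution, we replace the
edges, one batch at a time, by planted edges. The solution stays almost
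optimal and the graph stays almost uniform in the sense of entropy, so
that the planting is quiet, as in \cite{ac08,kz09}. The colours of a
new batch depend on the edges planted before, which threatens to
destroy their planted structure. The main point (Lemma
\ref{lem:local}) is that this dependence can be absorbed by a bounded
refinement of the old colours. Once all edges are planted, we merge
many copies of the graph into a large one. This last step is an
interpolation for planted models as in Abbe and Montanari \cite{am15}.
Convexity is replaced there by the concentration of posterior laws, a
phenomenon studied by Barbier and Panchenko \cite{bp22}. We use
throughout the device of revealing a few hidden variables, due to
Montanari \cite{m08}, see also \cite{ckpz18}.

Section \ref{sec:trees} presents the distances, the two models of
random trees and their decomposition into regions. In Section
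\ref{sec:main} we state the main result and derive it from the
convergence of the packing problem, which is established in Section
\ref{sec:planted}. Some auxiliary facts about entropy are collected in
Section \ref{sec:appendix}.

\section{Random binary trees and agreement forests}\label{sec:trees}

\subsection{Binary trees}

We consider finite trees whose vertices have degree $1$ or $3$ and
whose leaves are labelled $0,\ldots,n$. For a set $L$ of leaves, $T|L$
is the subtree of $T$ spanned by $L$, and $T/L$ is the same tree with
its vertices of degree $2$ suppressed.

A TBR move deletes an edge, suppresses the vertices of degree $2$, and
joins the two components by a new edge. Each end of the new edge
subdivides an edge of its component, unless this component is a single
leaf. The move is an SPR move if one component is attached at the same
place as before. It is a rooted SPR move if this holds for the
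component that does not contain $0$. Hence $\TBR\le\SPR\le\rSPR$.

A family of sets of leaves is \emph{separated} in $(T,T')$ if the
subtrees it spans are vertex-disjoint in $T$ and vertex-disjoint in
$T'$. An \emph{agreement forest} is a separated partition $(L_i)$ of
the leaves such that $T/L_i=T'/L_i$ for all $i$. It is \emph{rooted} if
moreover $T/(L_i\cup\{0\})=T'/(L_i\cup\{0\})$ for all $i$. The least
number of blocks of an agreement forest is $\TBR+1$, see \cite{as01},
and that of a rooted agreement forest is $\rSPR+1$, see
\cite{bs05,am19}.

\subsection{Random trees}

In the \emph{uniform model}, $T_n$ is uniform among all such trees. In
the \emph{Yule--Harding model}, we place the leaves $1,\ldots,n$ at
independent uniform points of $[0,1]$, and we cut $[0,1]$ successively
at further independent uniform points. The successive splits of the
set of leaves form a rooted binary tree, to whose root we attach the
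leaf $0$. Both models are exchangeable in the labels $1,\ldots,n$. They
are also consistent: $T_n/\{0,\ldots,l\}$ is distributed as $T_l$. We
refer to Aldous \cite{a96} for these facts. From now on, $T_n$ and
$T'_n$ are independent trees from the same model.

Let $\nu_n$ be the largest size of a separated family of pairs of
leaves.

\begin{lem}\label{lem:pairs}
We have $\nu_n\le n-\rSPR\le n-\TBR$, and
$\E[n-\TBR-\nu_n]=O(n^{3/5})$.
\end{lem}

\begin{proof}
A separated family of pairs, completed with singletons, is a rooted
agreement forest. This gives the first inequality.

Let $t\ge2$ be an integer. Root a binary tree at a leaf, and repeatedly
cut off a minimal fringe subtree containing at least $t$ of the
labelled leaves. Each piece has between $t$ and $2t-2$ of them, and
fewer than $t$ are left over. Apply this with $t=3$ to the common tree
$T_n/L$ of a block $L$ of an agreement forest, with $|L|\ge3$. We get
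$f\ge1$ separated triples in $L$, and $|L|-1\le4f+1\le5f$. Since
$n-\TBR$ is the maximum of $\sum_i(|L_i|-1)$, we obtain
$n-\TBR\le\nu_n+5\nu_n^{(3)}$, where $\nu_n^{(3)}$ is the largest size
of a separated family of triples.

Now cut $T_n$ and $T'_n$ in the same way with $t=\lceil
n^{2/5}\rceil$. In a separated family, only $O(n/t)$ triples use a cut
edge or the leaf $0$. There are $O(nt^2)$ triples lying within a piece
of $T_n$. By exchangeability, each of those avoiding $0$ lies within a
piece of $T'_n$ with probability $O(t^2/n^2)$. Hence
$\E[\nu_n^{(3)}]=O(n/t+t^4/n)=O(n^{3/5})$.
\end{proof}

\subsection{Regions}

For the uniform model, the next decomposition is the discrete form of
the recursive self-similarity of Aldous \cite{a94}. It was applied to
agreement subtrees in \cite{a22}.

\begin{lem}\label{lem:regions}
Let $m$ be odd with $3\le m\le n$. We can mark at most $m+1$ vertices
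of $T_n$, the set of marked leaves being deterministic, and divide the
unmarked leaves into $m$ regions so that the following holds.
\begin{itemize}
\item[(i)] The regions span disjoint subtrees, and a path between two
different regions contains a marked vertex.
\item[(ii)] There are i.i.d.\ gamma variables
$\Gamma_1,\ldots,\Gamma_m$ with mean $1$, whose law depends only on the
model, given which the unmarked leaves choose their regions
independently, with probabilities $x_i=\Gamma_i/\sum_l\Gamma_l$.
\item[(iii)] Given the regions, the trees induced on them are
independent and distributed according to the model.
\end{itemize}
\end{lem}

\begin{proof}
In the uniform model, write $m=2j-1$ and mark the leaves $0,\ldots,j$
and the $j-1$ branch points of the subtree they span. There is one
region for each of the $m$ edges of $T_n/\{0,\ldots,j\}$, made of the
leaves grafted on that edge. The tree $T_n$ is obtained by inserting
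the other leaves one at a time on a uniform edge. So the regions evolve
as a P\'olya urn with Dirichlet$(1/2,\ldots,1/2)$ limit, which is (ii).
Given the regions, $T_n$ amounts to the choice of one binary tree on
each region with two extra leaves. This gives (iii).

In the Yule--Harding model, mark $0$ and the vertices created by the
first $m-1$ cuts. The regions are given by the $m$ resulting
intervals, whose lengths are Dirichlet$(1,\ldots,1)$. The construction
starts afresh in each of them.
\end{proof}

\section{Convergence of the distances}\label{sec:main}

\subsection{Statement of the results}

\begin{theo}\label{thm:main}
In each of the two models, there is a constant
$\kappa\in(0,+\infty)$ such that, for $d\in\{\TBR,\SPR,\rSPR\}$,
\[
\lim_{n\to+\infty}
\E\left[\left|\frac{n-d(T_n,T'_n)}{n^{2/3}}-\kappa\right|\right]=0 .
\]
\end{theo}

We now describe the packing problem. Write $[N]=\{1,\ldots,N\}$. Fix an
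integer $N_0$, a non-empty family $\ca$ of subsets of $[N_0]$, and
$\beta>0$. For $N$ a multiple of $N_0$, we view $[N]$ as a disjoint
union of copies of $[N_0]$, called \emph{sites}. A set $A\subset[N]$ is
\emph{admissible} if its trace on every site belongs to $\ca$. An
\emph{edge} is an element of $[N]^2$. For a list of edges we set
\[
\opt(e_1,\ldots,e_r)=\max_{A,A'\text{ admissible}}
\#\{i:\ e_i\in A\times A'\}.
\]
This quantity changes by at most $1$ when one edge is added, removed
or changed. Let $V_N$ be its mean for $\lfloor\beta N\rfloor$
independent uniform edges.

\begin{theo}\label{thm:packing}
The sequence $V_N/N$ converges as $N\to+\infty$ through the multiples
of $N_0$.
\end{theo}

The proof of Theorem \ref{thm:packing} is given in Section
\ref{sec:planted}.

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:pairs}, it is enough to study $\nu_n/n^{2/3}$. A
sequence of random variables converges in $L^1$ to a constant as soon
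as, for every $\eta>0$, it is eventually within $\eta$ of some constant
in $L^1$. We will use this remark twice.

Fix $\ep>0$ and apply Lemma \ref{lem:regions} to both trees with
$m\sim\ep n^{2/3}$. Let $n_{ii'}$ be the number of leaves lying in
region $i$ of $T_n$ and in region $i'$ of $T'_n$. Let $H$ be the
bipartite graph with an edge $(i,i')$ whenever $n_{ii'}=2$.

For any bipartite multigraph $H$, define a random variable $\alpha(H)$
as follows. Give each vertex of degree $l$ an independent copy of
$T_{2l}$, and assign two of the leaves $1,\ldots,2l$ to each incident
edge. Each edge then defines a path at each of its two ends. Let
$\alpha(H)$ be the largest number of edges whose paths are disjoint at
every vertex. By consistency, if $H$ and $H'$ differ by $l$ edges, then
$\alpha(H)$ and $\alpha(H')$ can be coupled so as to differ by at most
$l$.

In a separated family, at most $2(m+1)$ pairs use a marked vertex. By
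(i) and (iii) of Lemma \ref{lem:regions}, we may therefore realize
$\alpha(H)$ so that
\begin{equation}\label{eq:nu-alpha}
0\le\nu_n-\alpha(H)\le 2(m+1)+\sum_{i,i'}n_{ii'}\ind_{\{n_{ii'}\ge3\}} .
\end{equation}
The last sum has mean $O(n^3/m^4)=o(m)$.

\smallskip\noindent\emph{A Poisson graph.}
Let $n'\sim n$ be the number of unmarked leaves. By adding or removing
$O(\sqrt n)$ leaves on average, we can make the $n_{ii'}$
conditionally independent Poisson variables with means
$\lambda_{ii'}=n'x_ix'_{i'}$. Then $\ind_{\{n_{ii'}=2\}}$ can be
coupled with a Poisson variable of mean $\lambda_{ii'}^2/2$, with mean
error $O(\lambda_{ii'}^3)$. These errors sum to $o(m)$. Using the law
of large numbers for $\sum_i\Gamma_i$, we conclude that $H$ differs by
$o(m)$ edges on average from a multigraph $H_m$ in which, given
$\Gamma$ and $\Gamma'$, the multiplicities are independent Poisson
variables with means
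\[
\frac{(\Gamma_i\Gamma'_{i'})^2}{2\ep^3m}\cdot
\]

\smallskip\noindent\emph{Reduction to identical sites.}
Let $R$ be a large integer and $l_i=\lfloor
R\min(\Gamma_i^2,R)\rfloor$. Replacing $\Gamma_i^2$ by $l_i/R$, on both
sides, deletes on average at most $\eta_Rm$ edges, where $\eta_R\to0$.
Split region $i$ into $l_i$ vertices, give it a copy of $T_{2l_i}$, and
assign two leaves to each vertex. Declare a set of vertices admissible
if the corresponding paths are disjoint in each region. Send every edge
end to a uniform vertex of its region. The multiplicities between
vertices are then independent Poisson variables with mean
$1/(2\ep^3R^2m)$, and on average $O(m/R)$ edges share a vertex with
another edge. Once these are deleted, $\opt$ is a realization of
$\alpha$, by consistency.

There are now finitely many types of regions (a number of vertices and
a family of admissible sets), and the types are i.i.d.\ with some law
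$(p_\tau)$. Let $s$ be a large integer, and form one site out of
$\lfloor sp_\tau\rfloor$ regions of each type $\tau$. By adding and
removing $O(m/s+\sqrt m)$ regions on average, we turn each side into
$\lfloor m/s\rfloor$ copies of this site. This affects $O(m/s+\sqrt m)$
edges, with constants depending on $\ep$ and $R$. Up to $O(\sqrt m)$
further edges, we have reached the setting of Theorem
\ref{thm:packing}, for some $N_0$, $\ca$ and $\beta$. In that setting
the variance of $\opt$ is $O(N)$ by the Efron--Stein inequality, so
$\opt/m$ converges in $L^1$ to a constant.

Taking $R$ and then $s$ large, we deduce that $\alpha(H_m)/m$ converges
in $L^1$ to a constant. This constant is positive, because $\alpha(H_m)$
is at least the number of isolated edges of $H_m$, whose mean is of
order $m$. Since $\ep$ is arbitrary, \eqref{eq:nu-alpha} shows that
$\nu_n/n^{2/3}$ converges in $L^1$ to a finite positive constant. \qed

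\section{Planted graphs}\label{sec:planted}

We write $H$ for entropy and $I$ for mutual information. For a random
variable $U$ with values in a given finite set $\mathcal U$, we define
its \emph{deficiency} given $O$ by
\[
D(U\mid O)=\log|\mathcal U|-H(U\mid O).
\]
The facts (E1)--(E4) and Lemma \ref{lem:probes} used below are stated
in Section \ref{sec:appendix}. We set $\omega(x)=x\log(\mathrm e/x)$
for $x\in[0,1]$ and $\omega(x)=1$ for $x\ge1$. This function is concave
and non-decreasing.

\subsection{Schemes}

All objects depend on $N$, which tends to infinity along some sequence.
We extract subsequences freely.

\begin{defi}
A scheme is given by integers $r,k\ge0$ with $r+k\le\beta N$, a random
bijection $M$ from a set of $k$ left ports to a set of $k$ right ports,
and a random variable $X=(\sigma,e,u,v,c)$, where:
\begin{itemize}
\item $\sigma=(A,A')$ is a pair of admissible sets;
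\item $e=(e_1,\ldots,e_r)$ is a list of edges, called loose edges;
\item $u$ maps the left ports to $[N]$ and $v$ maps the right ports to
$[N]$;
\item $c$ gives each port a colour, from a finite set that does not
depend on $N$.
\end{itemize}
We require that the law of $M$ given $X$ be invariant under the
colour-preserving permutations of the left ports and of the right
ports.
\end{defi}

The \emph{table} $\tb$ of $M$ lists the number $\tb_{\gamma\gamma'}$ of
matched pairs with left colour $\gamma$ and right colour $\gamma'$. The
requirement means that $M$ is uniform given $X$ and $\tb$. The
\emph{planted edges} are the pairs $(u(a),v(M(a)))$. The \emph{value}
of the scheme is the mean number of edges, loose or planted, that lie
in $A\times A'$. We fix $\ep\in(0,1)$, write $G=(e,u,v,M)$, and define
the \emph{score}
\[
\Phi=\text{value}-\ep^{-1}D(G)-\ep\,D(G\mid\sigma).
\]
All the schemes we meet have $|\Phi|=O(N)$, and we assume this from now
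on.

\begin{rem}\label{rem:list}
We can pass from $(u,v,M)$ to the list of planted edges in a uniform
order, and back by numbering the ends of the edges uniformly at random.
Both operations preserve uniform laws, so by (E1) they do not increase
deficiencies. The same is true if we keep only a uniform subset of $M$
of a given size.
\end{rem}

A scheme is \emph{regular} if two conditions hold. First, its law is
invariant under permutations of the loose edges. Second, either $k=0$,
or $k/N$ has a positive limit, $\tb$ is deterministic, and $\tb/k$
converges to a matrix $\mu$ with positive entries.

\begin{lem}\label{lem:regular}
Let $\eta>0$. Along a subsequence, every scheme can be replaced by a
regular one with the same $r$ and with score at least $\Phi-\eta N$.
\end{lem}

\begin{proof}
We have $H(\tb)=O(\log N)$. By (E1), conditioning on a suitable value
of $\tb$ costs $O(\log N)$ in score. Extract a subsequence along which
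$\tb/N$ converges. Delete the $o(N)$ planted edges having an end whose
colour is carried by $o(N)$ ports. The set of their positions in the
list has entropy $o(N)$, so this costs $o(N)$.

If planted edges remain, choose a small fixed fraction of them
uniformly, and match their ports again uniformly at random. This
operation commutes with the permutations of ports and preserves the
uniform law. Hence we still have a scheme, the deficiencies have not
increased, and the value has dropped by at most $\eta N/2$. The new
table, divided by $k$, converges in probability to a positive matrix.
Condition on a typical value of it, at a cost $o(N)$. Finally, permute
the loose edges uniformly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:packing}}

The proof rests on two propositions. The first one turns loose edges
into planted edges. It is essential that $\delta_0$ does not depend on
the number of colours.

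\begin{prop}\label{prop:convert}
There is $\delta_0>0$, depending only on $\ep$, with the following
property. Along a subsequence, every scheme with $r\ge\ep N$ loose
edges can be replaced by a scheme with $r-x$ loose edges and score at
least $\Phi-\ep x$, for some $x\ge\delta_0N$.
\end{prop}

The second one merges copies of a planted matching. Call a random
colouring of $k$ left and $k$ right ports \emph{homogeneous} if it is
uniform on an orbit of a subgroup of $\mathfrak S_k\times\mathfrak
S_k$. Let $\tb$ be a table whose margins are its colour counts. Take
$m$ independent copies of the colouring, and let $M^{(m)}$ be a uniform
bijection with table $m\tb$ between all the $mk$ left ports and all the
$mk$ right ports.

\begin{prop}\label{prop:merge}
For every integer $q\ge1$ there are $a>0$ and $C<+\infty$ such that, if
the colouring is homogeneous and all entries of $\tb$ are at least
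$k/q$, then
\[
D(M^{(m)})\le m\,D(M^{(1)})+Ck^{1-a}\qquad\text{for }m=2,3.
\]
\end{prop}

These are proved in Sections \ref{sec:convert} and \ref{sec:merge}. Let
$N$ run through a sequence that realizes $\limsup V_N/N$. In the rest
of this subsection, $C$ depends only on $\beta$.

Start from the scheme with $k=0$, with $\lfloor\beta N\rfloor$ uniform
loose edges, and with $\sigma$ optimal. Then $D(G)=0$ and
$D(G\mid\sigma)\le H(\sigma)\le2N$, so $\Phi\ge V_N-2\ep N$. Apply
Proposition \ref{prop:convert} until fewer than $\ep N$ loose edges are
left. This takes at most $\beta/\delta_0$ steps. Delete the remaining
loose edges and apply Lemma \ref{lem:regular}. We get a regular scheme
with $r=0$ and $\Phi\ge V_N-C\ep N$. Since its value is at most $\beta
N$,
\begin{equation}\label{eq:final}
\text{value}\ge V_N-C\ep N
\qquad\text{and}\qquad D(u,v,M)\le C\ep N .
\end{equation}
If $k=0$, then $V_N\le C\ep N$ and \eqref{eq:super} below is trivial.
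So assume $k>0$.

Apply independent uniform permutations to the sites and to the ports,
on each side. This preserves \eqref{eq:final} and makes $X$ uniform on
its orbit $\Omega$. A site is described by the trace of $A$ or $A'$ on
it, and by the number of ports of each colour at each of its vertices.
The orbit is determined by the two multisets of descriptions. For fixed
$R$, the sites with at most $R$ ports contribute $O(\log N)$ to its
entropy. The other sites number $O(N/R)$ and contribute $O(N\log R/R)$.
Hence $H(\Omega)=o(N)$, and $D(M\mid\Omega,u,v)\le C\ep N+o(N)$.

Condition on $(\Omega,u,v)$. The colouring is then homogeneous, and so
is any union of independent copies of it. Iterating Proposition
\ref{prop:merge} and summing a geometric series, we get
\[
D(M^{(m)})\le m\bigl(D(M^{(1)})+o(N)\bigr),
\]
uniformly over the integers $m$ of the form $2^i3^j$.

Attach the ports to $[mN]$ by means of $m$ copies of $(u,v)$. The $m$
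copies of $\sigma$ form a pair of admissible sets. The mean number of
edges of $M^{(m)}$ in their product is
$m\sum\tb_{\gamma\gamma'}p_\gamma p'_{\gamma'}$, where $p_\gamma$ is
the fraction of the left ports of colour $\gamma$ attached to $A$, and
similarly for $p'$. These fractions are functions of $\Omega$, so this
mean is $m$ times the conditional value. Let $V^{(m)}(u,v)$ be the mean
of $\opt$ when $M^{(m)}$ is replaced by a uniform bijection. By (E2),
\eqref{eq:final} and Jensen's inequality, we have for large $N$
\begin{equation}\label{eq:copies}
\E[V^{(m)}(u,v)]\ge m\,(V_N-C\sqrt\ep\,N).
\end{equation}

Changing one entry of $(u,v)$ changes $V^{(m)}$ by at most $m$. Since
$D(u,v)\le C\ep N$, another use of (E2) shows that \eqref{eq:copies}
also holds for uniform $(u,v)$. Compare $m$ copies of a uniform $(u,v)$
with the ends of $mk$ independent uniform edges of $[mN]^2$. In both
cases the empirical law of the degree vectors of the sites converges to
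the same product of Poisson laws, with bounded second moments,
uniformly in $m$. So, after permuting sites and ports, the two
attachments differ at $o(mN)$ ports on average. As $k\le\beta N$, we
can fix a large $N$ in our subsequence such that
\begin{equation}\label{eq:super}
\frac{V_{mN}}{mN}\ge\frac{V_N}{N}-C\sqrt\ep
\qquad\text{for all }m=2^i3^j.
\end{equation}

The ratio of two consecutive integers of the form $2^i3^j$ tends to
$1$. Moreover $V_{N''}\ge V_{N'}-C(N''-N')$ for $N''\ge N'$, as one
sees by keeping only the edges in $[N']^2$. Hence \eqref{eq:super}
gives $\liminf V_N/N\ge\limsup V_N/N-C\sqrt\ep$. We conclude by letting
$\ep\to0$. \qed

\subsection{Proof of Proposition \ref{prop:convert}}\label{sec:convert}

We choose $\theta>0$ such that
$6\theta+2\ep^{-1}\omega(2\theta)\le\ep/4$. We then define $\Lambda$ by
$\log\Lambda=(\ep^{-1}+2)/\theta$, and we take $\eta>0$ small in terms
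of $\ep$, $\theta$ and $\Lambda$. We set
\[
l_0=\lceil1/(\ep\eta)\rceil,\qquad
x_l=\lfloor\theta^l\ep N\rfloor,\qquad
\delta_0=\theta^{l_0}\ep/2 .
\]
By Lemma \ref{lem:regular} we may assume that the scheme is regular, at
a cost $\ep\delta_0N/4$. Let $q\ge2$ bound the number of colours. We
hide a uniform subset of $M$ containing a fixed positive fraction of
its pairs, less than one half, and so small that at most
$\ep\delta_0N/4$ pairs are hidden. The other pairs form the
\emph{visible} matching $M_0$. The hidden pairs will be discarded. By
Remark \ref{rem:list} it remains to lose at most $\ep x/2$ from the
score computed with $M_0$ in place of $M$.

\smallskip\noindent\emph{Choice of the batch.}
Set
\[
g(i)=D(e_{r-i+1}\mid\sigma,u,v,M_0,e_1,\ldots,e_{r-i}).
\]
By exchangeability, $g$ is non-increasing. If $g(x_{l_0})\ge\ep^{-1}$,
we delete the last $x=x_{l_0}$ loose edges. The value drops by at most
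$x$ and $D(G\mid\sigma)$ drops by at least $x/\ep$, so we are done.

Otherwise there is $l<l_0$ such that
\begin{equation}\label{eq:flat}
g(x_{l+1})\le\ep^{-1}\qquad\text{and}\qquad g(x_{l+1})-g(x_l)\le\eta .
\end{equation}
We may assume that $l$ does not depend on $N$. Set $x=x_l$ and
$G^-=(e_1,\ldots,e_{r-x},u,v,M_0)$. Let
\[
b=\lfloor(1-3\theta)x\rfloor,\qquad P=\lfloor\eta b/(2\log q)\rfloor .
\]
Among the last $x$ loose edges, we reserve $b$ for the \emph{batch}
$\mathbf f$, and $2P$ others for the \emph{probes}
$\xi_1,\ldots,\xi_{2P}$. A probe consists of one of these $2P$ edges,
an independent uniform left port with its colour, and an independent
uniform right port with its colour. We regard the probes as part of
$X$.

Let $O=(\sigma,G^-)$. For a \emph{level} $j<P$, let
$O_j=(O,\xi_1,\ldots,\xi_j)$. Let $W_j$ be the conditional density,
given $O_j$, of an edge of the batch with respect to the uniform law on
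$[N]^2$. Integrals and norms refer to this uniform law. Since $2P+b\le
x-x_{l+1}$, we get from \eqref{eq:flat} and (E1) that
\[
b\,g(x)\le b\,\E\!\int W_j\log W_j\le D(\mathbf f\mid O_j)
\le b\,g(x_{l+1})+2P\log q\le b\,(g(x)+2\eta).
\]
So the law of $\mathbf f$ given $O_j$ has mean relative entropy at most
$2\eta b$ with respect to $W_j^{\otimes b}$. Moreover $\E\int W_j\log
W_j\le\ep^{-1}+1$.

We would like to use $W_j$ to colour the new edges, but it depends on
$M_0$. The next lemma, proved in Section \ref{sec:local}, removes this
dependence. A \emph{refinement} is a random variable $\cx$ that
determines $X$, the set of visible ports, and a partition of this set
into classes, and such that $M_0$ is, given $\cx$, a uniform
class-preserving bijection.

\begin{lem}\label{lem:local}
For large $N$, there are a level $j<P$ and a refinement $\cx$, with a
number of classes bounded independently of $N$, such that
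\[
\E\Bigl[\bigl\|\sqrt{W_j}-\E[\sqrt{W_j}\mid\cx]\bigr\|_2^2\Bigr]
\le\eta^2 .
\]
\end{lem}

Fix such $j$ and $\cx$ and write $W=W_j$. Let $W^\circ$ be a copy of
$W$ that is conditionally independent of everything else given $\cx$.
Then $\E\|W-W^\circ\|_1\le3\eta$.

\smallskip\noindent\emph{Truncation.}
Keep each edge $f$ of the batch with probability
$(1-\theta)\min(1,\Lambda/W(f))$, and otherwise replace it by a uniform
edge. Call the result $\mathbf f^*$. We have
$\P(W(f)>\Lambda)\le(\ep^{-1}+2)/\log\Lambda=\theta$, so an edge is
replaced with probability at most $2\theta$. The set of replaced
positions thus has entropy at most $b\,\omega(2\theta)$. Conditioning
on this set and using (E1), we get
\begin{equation}\label{eq:trunc}
D(\mathbf f^*\mid B)\le D(\mathbf f\mid B)+b\,\omega(2\theta)
\qquad\text{for }B=G^-\text{ and for }B=(\sigma,G^-).
\end{equation}
The same operation turns the density $W$ into
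$W^*=(1-\theta)\min(W,\Lambda)+\text{constant}$, which takes values in
$[\theta,\Lambda+1]$. Let $U=(W^\circ)^*$. Then
$\E\|W^*-U\|_1\le6\eta$.

\smallskip\noindent\emph{Step functions.}
We use a strong regularity argument, as in \cite{ls07}. A $Q$-step
function is a function on $[N]^2$ that is constant on the products of
the parts of two partitions of $[N]$ into at most $Q$ parts. Let
$\cc_Q$ be the set of functions $\log V$, where $V$ is a convex
combination of $Q$-step functions with values in $[\theta,\Lambda+1]$.
By sampling $s$ terms of the convex combination, with
$s=s(\theta,\Lambda,\eta)$, we see that each element of $\cc_Q$ is
within $\eta$ in $L^2$ of a $Q^s$-step function with values in
$[\log\theta,\log(\Lambda+1)]$.

Let $U_Q$ be the average of $U$ over the pair of partitions into at
most $Q$ parts that maximizes $\|U_Q\|_2$. The sequence $\E\|U_Q\|_2^2$
is non-decreasing and bounded by $(\Lambda+1)^2$. So there is $Q\ge2$,
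bounded independently of $N$, such that
$\E\|U_{Q^{s+1}}\|_2^2-\E\|U_Q\|_2^2\le\eta^2$. Passing to common
refinements of partitions and using Pythagoras' theorem, we obtain
\begin{equation}\label{eq:reg}
\E\Bigl[\,\sup_{\varphi\in\cc_Q}
\Bigl|\int(U-U_Q)\varphi\Bigr|\,\Bigr]\le C_1\eta .
\end{equation}
Here and below, $C_1$ depends only on $\theta$ and $\Lambda$.

\smallskip\noindent\emph{The new scheme.}
Given all the above, let $\tilde{\mathbf f}$ consist of $b$ independent
edges with density $U_Q$. The new scheme has loose edges
$e_1,\ldots,e_{r-x}$. Its planted edges are the visible ones, whose
ports are coloured by their classes, and those of $\tilde{\mathbf f}$,
whose ends receive new colours recording their parts. We number the
ports uniformly at random. This is a scheme. Indeed, $U_Q$ is
independent of $M_0$ given $\cx$, and the weight that $U_Q$ gives to a
pairing of the new ports depends only on its table.

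Let $\Psi$ be an $O$-measurable function of $b$ edges which, in each
variable separately, is a constant plus an element of $\cc_Q$. We claim
that
\begin{equation}\label{eq:swap}
\bigl|\E[\Psi(\tilde{\mathbf f})]-\E[\Psi(\mathbf f^*)]\bigr|
\le C_1\sqrt\eta\;b .
\end{equation}
Changing one edge changes $\Psi$ by at most $C_1$. By (E2), we can
couple $\mathbf f^*$ with a sample of $(W^*)^{\otimes b}$, and then with
a sample of $U^{\otimes b}$, changing $O(\sqrt\eta\,b)$ edges on
average. We then replace $U$ by $U_Q$ in one variable at a time and use
\eqref{eq:reg}. This proves the claim.

The number of edges in $A\times A'$ is such a function $\Psi$. So the
value drops by at most $(6\theta+C_1\sqrt\eta)x$. For the deficiencies
we argue as in Polyanskiy and Wu \cite{pw16}. With $B$ as in
\eqref{eq:trunc}, take
\[
\Psi(f_1,\ldots,f_b)=\log\E\Bigl[\prod_{i=1}^bU_Q(f_i)\Bigm|B\Bigr].
\]
This function has the required form, and it is the logarithm of the
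density of $\tilde{\mathbf f}$ given $B$. Therefore
$D(\tilde{\mathbf f}\mid B)=\E[\Psi(\tilde{\mathbf f})]$, whereas
$\E[\Psi(\mathbf f^*)]\le D(\mathbf f^*\mid B)$ because relative
entropy is non-negative. With \eqref{eq:trunc} and \eqref{eq:swap},
this gives
\[
D(\tilde{\mathbf f}\mid B)\le D(\mathbf f\mid B)
+b\,\bigl(\omega(2\theta)+C_1\sqrt\eta\bigr).
\]
By the chain rule and Remark \ref{rem:list}, each of $D(G)$ and
$D(G\mid\sigma)$ increases by at most
$x(\omega(2\theta)+C_1\sqrt\eta)$. Altogether the score drops by at
most $(\ep/4+3\ep^{-1}C_1\sqrt\eta)x$. This is at most $\ep x/2$ if
$\eta$ is small enough. \qed

\subsection{Proof of Lemma \ref{lem:local}}\label{sec:local}

If $k=0$, we take $\cx=X$. Assume $k>0$. List the pairs of $M$ in a
uniform order, the visible ones coming first. Split the visible
positions into $L$ \emph{groups} whose sizes differ by at most one. For
a group $J$, we write $M_J$ for its set of pairs, and $O^J$ for $O$
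with $M_J$ removed. The \emph{observers} $O$ and $O^J$ see unordered
sets of pairs. By \eqref{eq:flat}, Lemma \ref{lem:probes} applies to
them, and also to $O^J$ completed with the pairs at some given
positions of $J$.

In this proof, constants may depend on the scheme and on $\eta$, but
not on $N$ or $L$. We write $o_N(1)$ for a quantity that vanishes as
$N\to+\infty$ with $L$ fixed. We write $o(1)$ for a quantity that
vanishes as $N\to+\infty$ and then $L\to+\infty$. Unless stated
otherwise, expectations include an average over a uniform level $j<P$.

For an observer and a level, let $Z_h$ be the conditional law of the
colour of the port $h$. We call it the \emph{posterior} at $h$. Let
$\pi$ be the conditional law of the next probe. It determines $W$ and
$Z$, and for two such laws
\begin{equation}\label{eq:hel}
\|\sqrt W-\sqrt{W'}\|_2^2+\frac1N\sum_h|Z_h-Z'_h|^2
\le C\,\hel^2(\pi,\pi'),
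\end{equation}
where $\hel$ is the Hellinger distance. We use the superscript $J$ for
the observer $O^J$, and no superscript for $O$. For a port $h$ of the
group $J$, we set $\zeta_h=Z_h^J$, and we denote by $h^*$ the port
matched to $h$.

The plan is to expand $\sqrt W$ and $\zeta$ in the independent
variables $M_J$. We will see that a group acts on them only through the
values of $\zeta$ at its own ports. So if $\zeta$ has no component of
degree $1,\ldots,d$, then neither has one of degree $d+1$.

\smallskip\noindent\emph{Step 1: revealing one more pair.}
Suppose that the pairs at some visible positions are known. Let $\ell$
be the number of unknown pairs and $\tb'$ their table. Because of the
hidden pairs, $\ell$ is of order $N$. Given $X$, the pair at a further
position equals a given pair $(a,b)$ of free ports, with colours
$(\gamma,\gamma')$, with probability
\begin{equation}\label{eq:next}
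\frac{\tb'_{\gamma\gamma'}}
{\ell\;\tb'_{\gamma\,\cdot}\,\tb'_{\cdot\,\gamma'}},
\end{equation}
where the dots denote margins. This law has deficiency at most $\log
q$, so one pair gives at most $\log q$ of information about $X$. By
Lemma \ref{lem:probes} (i), revealing to $O^J$ some or all of the
positions of $J$ changes $\pi^J$ into a law $\pi'$ with
\begin{equation}\label{eq:infl}
\E[\hel^2(\pi^J,\pi')]\le C/L .
\end{equation}

Let $w_{\gamma\gamma'}=\mu_{\gamma\gamma'}/
(\mu_{\gamma\,\cdot}\,\mu_{\cdot\,\gamma'})$. For two laws $z,z'$ on
the colours, set $[z,z']=\sum
z(\gamma)w_{\gamma\gamma'}z'(\gamma')$. This is bounded above and away
from $0$. The table $\tb'$ is hypergeometric, so $\ell^2$ times
\eqref{eq:next} tends to $w_{\gamma\gamma'}$ in $L^2$. By Lemma
\ref{lem:probes} (ii), the colours of a uniform left port and of a
uniform right port are asymptotically independent for the observer.
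Hence, for an observer with posteriors $Z'$, the conditional
probability that the new pair is $(a,b)$ and has colours
$(\gamma,\gamma')$ is
\begin{equation}\label{eq:pred}
\ell^{-2}\bigl(Z'_a(\gamma)\,w_{\gamma\gamma'}\,Z'_b(\gamma')+o_N(1)\bigr).
\end{equation}
The error is in mean square, with $(a,b)$ uniform among the pairs of
free ports.

Let $\Upsilon(z,z')$ be the pair of marginals of the law
$z(\gamma)w_{\gamma\gamma'}z'(\gamma')/[z,z']$. Let $(a,b)$ be the pair
at a given position of $J$. By \eqref{eq:pred}, revealing it to $O^J$
turns $(\zeta_a,\zeta_b)$ into $\Upsilon(\zeta_a,\zeta_b)+o_N(1)$. Now
reveal the rest of $J$. Given the unordered sets seen before and after,
$(a,b)$ is uniform among the pairs seen before. So \eqref{eq:hel} and
\eqref{eq:infl} give
\[
\E\bigl[|(Z_a,Z_b)-\Upsilon(\zeta_a,\zeta_b)|^2\bigr]=o(1).
\]
The map $\Upsilon$ is continuous on a compact set, and it is injective.
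Indeed, if two laws $p_1,p_2$ of the above form have the same
marginals, then $\sum(p_1-p_2)\log(p_1/p_2)=0$, so they are equal.
Consequently, for every continuous $\phi$ with values in $[0,1]$ and
every $\tau>0$, there is a Lipschitz function $\psi$ with values in
$[0,1]$ (one for each side) such that
\begin{equation}\label{eq:psi}
\E\bigl[\|(\psi(Z_h,Z_{h^*}))_h-(\phi(\zeta_h))_h\|^2\bigr]\le\tau+o(1).
\end{equation}
Here $\|\cdot\|^2$ is the mean square over the visible ports.

\smallskip\noindent\emph{Step 2: the refinement.}
Start with the refinement in which the class of a visible port records
its group and the two colours of its pair. Suppose that $\cx$ is a
refinement and that each visible port has an $\cx$-measurable label. If
we add to the class of each port the two labels of its pair, we get a
refinement again.

A \emph{half-class} is the set of left ports, or of right ports, of a
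class. Let $h$ be a uniform visible port and $K(h)$ its half-class. We
claim that there is a refinement, with a number of classes bounded in
terms of $L$, such that
\begin{equation}\label{eq:stable}
\E\Bigl[\bigl(\E[\phi(\zeta_h)\mid\cx,h]
-\E[\phi(\zeta_h)\mid\cx,K(h)]\bigr)^2\Bigr]\le1/L
\end{equation}
at every level and for every $1$-Lipschitz $\phi$ with values in
$[0,1]$.

As a function of the level, $\zeta_h$ is bounded and has orthogonal
increments. So it is enough to get the bound $1/(4L)$ for a bounded
number of levels and for a finite net of functions $\phi$. If this
bound fails for one of them, we refine using as label a fine rounding
of $\E[\phi(\zeta_h)\mid\cx,h]$. The corresponding energy
$\E[\E[\phi(\zeta_h)\mid\cx,K(h)]^2]$ then increases by at least
$1/(8L)$, and the other energies do not decrease. So the procedure
stops after a bounded number of steps. We fix the resulting $\cx$.

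Given $\cx$, the $M_J$ are independent. A function $F$ of $M_0$ with
values in a Euclidean space thus has an orthogonal Hoeffding
decomposition $F=\sum_EF_E$, indexed by the sets $E$ of groups, see
\cite[Chapter 8]{od14}. We set
\[
\mathcal W_d(F)=\sum_{1\le|E|\le d}\E[\|F_E\|^2].
\]
We will prove by induction on $d\ge0$ that
\begin{equation}\label{eq:claim}
\mathcal W_d(\sqrt W)=o(1)\quad\text{and}\quad
\mathcal W_d\bigl((\phi(\zeta_h))_h\bigr)=o(1)
\text{ for every continuous }\phi .
\end{equation}
This implies the lemma. Indeed, $W^J$ does not depend on $M_J$, so
\eqref{eq:infl} gives
\[
\sum_E|E|\,\E[\|(\sqrt W)_E\|_2^2]
\le\sum_J\E[\|\sqrt W-\sqrt{W^J}\|_2^2]\le C .
\]
The mean variance of $\sqrt W$ given $\cx$ is then at most $C/d+o(1)$.
It remains to choose $d$, then $L$, and then a suitable level.

\smallskip\noindent\emph{Step 3: concentration.}
Let $S$ be a set of groups. Let $M'_0$ be obtained from $M_0$ by
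resampling, given $\cx$, the groups outside $S$. Consider a statistic
\[
\Theta=\frac1N\sum_{h\in K}f(Z^{(1)}_h,Z^{(2)}_h).
\]
Here $K$ is an $\cx$-measurable set of ports and $f$ is Lipschitz. Each
$Z^{(i)}$ is the posterior of $O$ or of some $O^J$, computed from $M_0$
or from $M'_0$, at a random level whose law has bounded density with
respect to the uniform one. We claim that the variance of $\Theta$,
given $\cx$ and the levels, has mean $o_N(1)$.

Round $\Theta$ to a multiple of $1/N$. The rounded value has entropy
$O(\log N)$. By (E2) we can construct, given $\cx$, two copies of
$(M_0,M'_0)$ whose rounded statistics are independent, and which differ
in $O(\sqrt{N\log N})$ pairs on average. By (E3), Lemma
\ref{lem:probes} (iii) and \eqref{eq:hel}, the two values of $\Theta$
differ by $o_N(1)$ in mean. The claim follows.

\smallskip\noindent\emph{Step 4: a group acts through labels.}
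For $d=0$, \eqref{eq:claim} is empty. Assume that it holds for some
$d$. Fix $\phi$, $\tau$ and $\psi$ as in \eqref{eq:psi}, and set
\[
F=\bigl(\sqrt W,\ (\psi(Z_h,Z_{h^*}))_h\bigr).
\]
It is enough to show that $\mathcal W_{d+1}(F)\le2\tau+o(1)$.

Fix $\delta\in(0,1/2)$ and let $P'=\lfloor\delta P\rfloor$. Let $j_0$
be uniform on $[0,P-P')$, let $j_1=j_0+P'$, and let $j$ be uniform on
$[j_0,j_1)$. From now on $F$ is taken at this level $j$. This changes
$\mathcal W_{d+1}(F)$ by $O(\delta)$.

Choose a finite set of laws $z$ on the colours and Lipschitz functions
$\phi_z$, bounded away from $0$, such that $\sum_z\phi_z=1$ and
$\sum_z\phi_z(y)|z-y|^2\le\delta$ for every law $y$. Fix a group $J$.
Give each port $h$ that is free for $O^J$ an independent \emph{label}
$\lambda_h$, equal to $z$ with probability $\phi_z(Z^J_h)$, where $Z^J$
is taken at level $j_0$. Let $\mathcal I$ record the ports $h$ of $J$
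and, for each of them, the label $\lambda_{h^*}$ of its partner. We use
a hat for the observer $(O^J,\lambda,\mathcal I)$, at the levels
$j\ge j_0$.

Let $\Delta$ be the mean square, over all ports, of the increment of
$Z$ between the levels $j_0$ and $j_1$. By orthogonality,
$\E[\Delta]\le C\delta$. So the event $\mathcal
G=\{\E[\Delta\mid\cx,j_0]\le\delta^{2/3}\}$ has probability at least
$1-C\delta^{1/3}$. By Step 3, $\E[\Delta^2\ind_{\mathcal
G}]\le\delta^{4/3}+o_N(1)$. We claim that
\begin{equation}\label{eq:second}
\sum_J\E[\ind_{\mathcal G}\,\hel^2(\pi,\hat\pi)]\le C\delta^{1/3}+o(1).
\end{equation}

Fix $j_0$. Write $B=(O^J_{j_0},\lambda)$ and
$\xi=(\xi_{j_0+1},\ldots,\xi_{j_1})$, and let $\mathbf m$ be the
ordered list of the pairs of $J$. With $Z^J$ now taken at level $j_1$,
let $\varrho$ be the law on the pairs $(a,b)$ of free ports that is
proportional to
\begin{equation}\label{eq:rho}
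\frac{[Z^J_a,\lambda_b]\,[\lambda_a,Z^J_b]}{[\lambda_a,\lambda_b]}
=[Z^J_a,Z^J_b]+O\bigl(|Z^J_a-\lambda_a|\,|Z^J_b-\lambda_b|\bigr).
\end{equation}
The product $\varrho(\mathbf m)$ of its values along $\mathbf m$
depends on $\mathbf m$ only through $\mathcal I$. Let $n(\mathcal I)$
be the number of lists that give rise to $\mathcal I$. Let $\chi_i^2$
be the chi-square divergence, with respect to $\varrho$, of the law of
the $i$-th pair of $\mathbf m$ given $B$, $\xi$ and the previous pairs.
Set $R=\P(\xi\mid B,\mathbf m)/\P(\xi\mid B,\mathcal I)$, all
probabilities being evaluated at the realized values. Each of the four
variables
\begin{gather*}
R_1=\frac1{n(\mathcal I)\,\P(\mathbf m\mid B,\mathcal I)},\qquad
R_2=\frac{n(\mathcal I)\,\varrho(\mathbf m)}{\P(\mathcal I\mid B,\xi)},\\
R_3=\frac{\P(\mathbf m\mid B,\xi)}{\varrho(\mathbf m)}\,
\mathrm e^{-\sum_i\chi_i^2},\qquad
R_4=R^{-1/2}\exp\Bigl(\frac12\sum_{j_0\le j<j_1}
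\hel^2(\pi_j,\hat\pi_j)\Bigr)
\end{gather*}
has mean at most $1$. For the last two, this follows by conditioning
successively on the pairs and on the probes. By Bayes' formula,
$R=R_1R_2R_3\exp(\sum_i\chi_i^2)$. Since $\E[\log^+R_i]\le1$, we get
\begin{equation}\label{eq:path}
\E\Bigl[\Bigl(\sum_{j_0\le j<j_1}\hel^2(\pi_j,\hat\pi_j)
-\sum_i\chi_i^2\Bigr)^+\Bigr]\le5 .
\end{equation}

The previous pairs of $J$ occupy a fraction $O(1/L)$ of the free ports.
So by \eqref{eq:infl} and \eqref{eq:pred}, the law of the $i$-th pair
has density $[Z^J_a,Z^J_b]+o(1)$, in mean square and on average over
$j_0$. By \eqref{eq:infl}, the mean square of $Z^J_h-\lambda_h$ over
the free ports is at most $C(\Delta+\delta)$ plus a term with mean
$o(1)$. The error in \eqref{eq:rho} is a product of a function of $a$
and a function of $b$. Therefore
\[
\E[\ind_{\mathcal G}\chi_i^2]
\le C\,\E[\ind_{\mathcal G}(\Delta+\delta)^2]+o(1)
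\le C\delta^{4/3}+o(1).
\]
We insert this in \eqref{eq:path}, divide by $P'$ and sum over $J$.
This gives \eqref{eq:second}.

Define $\hat F_J$ as $F$, with $(\hat W,\hat Z)$ in place of $(W,Z)$,
except that its entry at a port $h$ of $J$ is $\phi(\zeta_h)$. Given
$\cx$, it depends on $M_J$ only through $\mathcal I$. Let $\bar F_J$ be
its average over the draw of the labels. By \eqref{eq:hel},
\eqref{eq:psi} and \eqref{eq:second},
\begin{equation}\label{eq:approx}
\sum_J\E[\ind_{\mathcal G}\|F-\bar F_J\|^2]
\le\tau+C_\psi\delta^{1/3}+o(1).
\end{equation}

\smallskip\noindent\emph{Step 5: gaining one degree.}
Fix $s\in(0,1)$. Let $S$ contain $J$, and each other group
independently with probability $s$. Let $M'_0$ be as in Step 3. We use
primes for the objects built from $M'_0$, the labels $\lambda'$ being
drawn independently. We write $\Cov$ for the covariance (for the scalar
product) with respect to $M_J$, when $\cx$, $S$, the other groups in
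both matchings and the labels are frozen. Then
\[
\E[\Cov(\hat F_J,\hat F'_J)]
=\sum_{E\ni J}s^{|E|-1}\,\E[\|(\bar F_J)_E\|^2].
\]
Every non-empty $E$ contains some group, and $\mathcal G$ is measurable
with respect to $(\cx,j_0)$. Hence \eqref{eq:approx} yields
\begin{equation}\label{eq:degree}
\mathcal W_{d+1}(F)\le2\tau+C_\psi\delta^{1/3}
+2s^{-d}\sum_J\E[\Cov(\hat F_J,\hat F'_J)]+o(1).
\end{equation}

For a port $h$ of $J$, let $p_h$ be the empirical law of
$(\lambda,\lambda')$ on the half-class opposite to that of $h$. Let
$\rho_h\in[0,1]$ be the least number such that $p_h$ dominates
$1-\rho_h$ times the product of its marginals. Let $\bar\rho_J$ be the
average of $\rho_h$ over the ports of $J$. We first show that
\begin{equation}\label{eq:doeblin}
\frac1L\sum_J\E[\bar\rho_J]\le C_\delta\,s^{d+1}+o(1).
\end{equation}
The half-classes with fewer than $\sqrt N$ ports contribute $o_N(1)$.
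On any other half-class $K$, the marginals are bounded below with high
probability. So $\rho_h$ is at most $C_\delta$ times the largest
absolute empirical covariance of $\ind_{\{\lambda=z\}}$ and
$\ind_{\{\lambda'=z'\}}$ on $K$. By the law of large numbers for the
labels and by Step 3, we may replace the empirical means in this
covariance by their expectations given $(\cx,S)$. After weighting by
$|K|/|J|$, the error is $o_N(1)$. By the Cauchy--Schwarz inequality,
the result is at most
\[
\sum_z\frac1{|K|}\sum_{h\in K}
\E\Bigl[\bigl(\E[\phi_z(\zeta_h)\mid\cx,(M_{J'})_{J'\in S}]
-\bar\phi_{z,K}\bigr)^2\Bigm|\cx\Bigr],
\]
where $\bar\phi_{z,K}$ is the average over $K$ of
$\E[\phi_z(\zeta_h)\mid\cx]$, and $\zeta$ is taken at level $j_0$. We
average over $K$, $J$ and $S$. The component of degree $0$ contributes
$o(1)$ by \eqref{eq:stable}. The degrees $1,\ldots,d$ contribute $o(1)$
by the induction hypothesis. The higher degrees contribute at most
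$s^{d+1}$ for each $z$, since $\zeta_h$ does not depend on $M_J$. This
proves \eqref{eq:doeblin}.

We now bound the covariance. Let $(y_h,y'_h)$, for $h$ in $J$, be
independent with laws $p_h$. In a class, consider the table that counts
the pairs of $M_J$ according to the values of $(\lambda,\lambda')$ at
their two ends. Given this table, the labels received by the left ports
and those received by the right ports are independent uniform
arrangements. The same is true of $(y,y')$ given its counts, and all
these counts are within $O(\sqrt N)$ of the same means. By (E4), we can
couple $(\mathcal I,\mathcal I')$ with $(y,y')$ so that they differ at
$o_N(1)N$ ports on average.

By the definition of $\rho_h$, we may construct $(y,y')$ together with
a set $\mathcal R$ that contains each $h$ independently with
probability $\rho_h$, so that $y_h$ and $y'_h$ are independent when
$h\notin\mathcal R$. Given $\mathcal R$, the laws of $y$ and of $y'$
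are unchanged. Let $\tilde y$ be obtained from $y$ by resampling the
coordinates in $\mathcal R$. Let $\mathsf K(y,\cdot)$ be the
conditional law of $\mathcal I$ given $y$. Draw $\mathcal I_1$ from
$\mathsf K(y,\cdot)$ and $\mathcal I_2$ from $\mathsf K(\tilde
y,\cdot)$, independently.

Given the frozen variables, $\mathcal I$, $\mathcal I_1$ and $\mathcal
I_2$ have the same law. Their construction involves $j_0$ but not $j$.
So we may apply Lemma \ref{lem:probes} (i) on $[j_0,j_1)$ to the
corresponding observers. With (E3) and \eqref{eq:hel}, we get
\begin{align*}
\E[\|\hat F_J(\mathcal I)-\hat F_J(\mathcal I_1)\|^2]&=o_N(1),\\
\E[\|\hat F_J(\mathcal I_1)-\hat F_J(\mathcal I_2)\|^2]
&\le\frac{C_{\psi,\delta}}{L}\,\omega(\E[\bar\rho_J])+o_N(1).
\end{align*}
The same bounds hold with primes. By the first one, we may replace
$\hat F_J$ in the covariance by $f(y)=\int\hat F_J\,d\mathsf
K(y,\cdot)$, and $\hat F'_J$ by the analogous $f'(y')$. Given $\mathcal
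R$ and the coordinates in $\mathcal R$, the vectors $y$ and $y'$ are
independent. So the covariance of $f(y)$ and $f'(y')$ is that of
$\E[f(y)\mid\mathcal R,y_{\mathcal R}]$ and $\E[f'(y')\mid\mathcal
R,y'_{\mathcal R}]$. The variance of the former is at most
$\frac12\E[\|f(y)-f(\tilde y)\|^2]$, which the second bound controls by
Jensen's inequality. The latter is handled in the same way. Summing
over $J$, and using \eqref{eq:doeblin} and the concavity of $\omega$,
we obtain
\[
\sum_J\E[\Cov(\hat F_J,\hat F'_J)]
\le C_{\psi,\delta}\,\omega(s^{d+1})+o(1).
\]

Since $s^{-d}\omega(s^{d+1})\to0$ as $s\to0$, we can let $s\to0$ and
then $\delta\to0$ in \eqref{eq:degree}. This gives $\mathcal
W_{d+1}(F)\le2\tau+o(1)$ and completes the induction. \qed

\subsection{Proof of Proposition \ref{prop:merge}}\label{sec:merge}

Here constants depend only on $q$, and we may assume that $k$ is large.
Let $a=1/(20q)$ and $\mu=\tb/k$, and define $w$ and
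$[\cdot,\cdot]$ from $\mu$ as in Section \ref{sec:local}. Choose
$P=k^{1-a}+O(1)$ such that $k_0=k-P$ is a multiple of $m$. We index the
copies by $\mathbb Z/m\mathbb Z$.

\smallskip\noindent\emph{Interpolation.}
Given the colouring, we build a list of pairs in $k_0$ rounds. Each
round has a prescribed shift $s\in\mathbb Z/m\mathbb Z$. In that round,
for each $i$, we draw two colours from $\mu$. We then match a uniform
unused left port of the first colour in copy $i$ to a uniform unused
right port of the second colour in copy $i+s$. The probability that
some colour runs out is at most $C\exp(-k^{1-2a}/C)$. This event has a
negligible effect on all the entropies below, and we ignore it. The
order of the rounds is then irrelevant.

Let $H_0$ be the entropy of the list when all shifts are $0$. Let $H_1$
be its entropy when each shift is used $k_0/m$ times. With a single
colour, both would be equal to $H_*=2m\log(k!/P!)$. We claim that
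\begin{equation}\label{eq:ends}
H_*-H_0=mD(M^{(1)})+O(P),\qquad H_*-H_1=D(M^{(m)})+O(P).
\end{equation}
Let $E$ be a uniform subset of $M^{(m)}$ with $mk_0$ pairs. By
\eqref{eq:next}, each further pair has deficiency at most $\log q$, so
$D(M^{(m)})=D(E)+O(P)$. Count the pairs according to the copies and the
colours of their two ends. Given the colouring and these counts, both
$E$ and the set underlying the second list are uniform. The counts are
within $O(\sqrt k)$ of the same means. By (E3) and (E4),
\[
H(E)=H_1-m^2\log((k_0/m)!)+O(\sqrt k\log k).
\]
Subtracting this from the same identity for a single colour gives the
second part of \eqref{eq:ends}. The first part is obtained in the same
way within each copy.

A probe now consists of a uniform port on each side of each copy,
together with its colour. We reveal $j$ probes, with $j$ uniform on
$[0,P)$. This changes $H_0$ and $H_1$ by $O(P)$. We pass from the first
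list to the second by changing the shift of one round at a time. So it
is enough to prove the following: the entropy of one round, given the
set $O$ of the pairs of the other rounds and given $j$ probes, depends
on its shift only up to $O(k^{-a})$ on average over $j$.

\smallskip\noindent\emph{The entropy of one round.}
Let $Z_h$ be the posteriors given $O_j$. Each side of each copy has
$P+1$ unused ports. Let $\pi_i$ and $\pi'_i$ be the empirical laws of
$Z_h$ over the unused left and right ports of copy $i$. Outside an
event whose probability is smaller than any power of $k$, the colour
frequencies among these ports are within $k^{-1/4}$ of the margins of
$\mu$. We apply Lemma \ref{lem:probes} (ii) to $2m$ ports taken from
distinct probes. Restricting to unused ports costs a factor
$(k/P)^{2m}$. We find that the conditional density of the round
$((a_i,b_{i+s}))_i$ is
\[
f=\prod_i[Z_{a_i},Z_{b_{i+s}}]
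\]
up to an error $O(k^{-1/4})$ in $L^2$. So, up to $O(k^{-a})$, the
deficiency of the round is the mean of $\int f\log f$. This integral is
a Lipschitz function of $(\pi_i,\pi'_i)_i$ for the Wasserstein distance
$d_W$. It does not depend on $s$ when the $\pi'_i$ are all equal. It
remains to prove that
\begin{equation}\label{eq:sync}
\E[d_W(\pi'_i,\pi'_{i'})]=O(k^{-a})\qquad\text{for all }i,i'.
\end{equation}

\smallskip\noindent\emph{Concentration.}
Let $\Theta$ be obtained from $(\pi'_i)_i$ by rounding the posteriors
to a grid of mesh $k^{-a}$. Its entropy is $O(k^{aq}\log k)$. By
homogeneity, its law given the colouring does not depend on the
colouring.

Given the colouring, we construct two copies $O_j$ and $\tilde O_j$ as
follows. For each copy, we first sample the counts of the pairs and the
value of $\Theta$, independently of the other copy. We then couple the
two conditional laws by means of (E2) and (E4). The copies differ in
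$O(k^{1/2+aq})$ pairs and probes on average. By (E3), each has
conditional entropy $O(k^{1/2+2aq})$ given the other. By Lemma
\ref{lem:probes} (iii), the mean square difference of their posteriors
over the unused ports is at most
\[
C\,\frac kP\sqrt{\frac{k^{1/2+2aq}}{P}}=O(k^{-1/8}).
\]
Their sets of unused ports differ by a fraction $O(k^{-1/2+aq+a})$ on
average. Hence $\Theta$ is within $O(k^{-a})$ of an independent copy of
itself, in mean. Finally, the $\pi'_i$ all have the same law, by cyclic
symmetry. This gives \eqref{eq:sync}. \qed

\section{Appendix}\label{sec:appendix}

\subsection{Entropy and couplings}

We use the following standard facts.

\begin{itemize}
\item[(E1)] We have $D(U,U'\mid O)=D(U\mid O)+D(U'\mid O,U)$ and
\[
D(U\mid O)\le D(U\mid O,S)\le D(U\mid O)+H(S\mid O).
\]
Deficiency does not increase under an independent randomization that
maps the uniform law to the uniform law.

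\item[(E2)] Let $p$ be a product of laws on finite sets and of uniform
laws on symmetric groups, with $k$ coordinates in total, a permutation
of $l$ points counting for $l$ coordinates. If $p'$ has relative
entropy $R$ with respect to $p$, then $p$ and $p'$ can be coupled so as
to differ in at most $C\sqrt{kR}$ coordinates on average, where $C$ is
universal. For independent coordinates this is Marton's inequality
\cite{m86}. In general it follows from the bounded martingale
differences used by Maurey \cite{m79} and from the duality theorem of
Bobkov and G\"otze \cite{bg99}.

\item[(E3)] Consider two random sets or lists of $O(k)$ items from a
set of size $k^{O(1)}$. If they differ in $l$ items on average, each
has conditional entropy $O((l+1)\log k)$ given the other. If two words
of length $k$ over a fixed alphabet differ in $xk$ places on average,
each has conditional entropy $O(k\,\omega(x))$ given the other.

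\item[(E4)] Consider two uniform words with prescribed letter counts,
or two uniform partial matchings of typed ports with prescribed tables.
If the counts differ by $l$ in total, the two can be coupled so as to
differ in $O(l)$ places. To see this, sample a uniform partial
configuration with the smaller counts and complete it in the two ways.
\end{itemize}

\subsection{Probes}

Let $\xi=(\xi_1,\ldots,\xi_{2P})$ be random variables with values in a
finite set. For a random variable $O$, we set
$O_j=(O,\xi_1,\ldots,\xi_j)$ and we denote by $\pi^O_j$ the law of
$\xi_{j+1}$ given $O_j$. The squared Hellinger distance
$\hel^2(\pi,\pi')=\sum(\sqrt\pi-\sqrt{\pi'})^2$ is at most the relative
entropy. Part (ii) below is the pinning lemma of \cite{m08,ckpz18}.

\begin{lem}\label{lem:probes}
\emph{(i)} For any $O$, $O'$ and $j_0<j_1$,
\[
\sum_{j_0\le j<j_1}\E[\hel^2(\pi_j^O,\pi_j^{O'})]
\le2I(\xi;O'\mid O_{j_0})+2I(\xi;O\mid O'_{j_0}).
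\]
Assume now that $\xi$ is exchangeable given $O$ and that $D(\xi\mid
O)\le C_0P$. Let $j$ be uniform on $[0,P)$.

\emph{(ii)} For fixed $l$, the law of $(\xi_{j+1},\ldots,\xi_{j+l})$
given $O_j$ has mean relative entropy $O(1/P)$ with respect to
$(\pi^O_j)^{\otimes l}$.

\emph{(iii)} Let $1\le R\le P/16$. For each $j$, let $\tilde O_j$ be
such that $(\tilde O_j,(\xi_i)_{i>j})$ is distributed as
$(O_j,(\xi_i)_{i>j})$, and such that $H(\tilde O_j\mid O_j)$ and
$H(O_j\mid\tilde O_j)$ are at most $R$. Let $\tilde\pi_j$ be the law of
$\xi_{j+1}$ given $\tilde O_j$. Then
$\E[\hel^2(\pi^O_j,\tilde\pi_j)]=O(\sqrt{R/P})$.

The implied constants depend only on $C_0$ and $l$.
\end{lem}

\begin{proof}
We have $\E[\hel^2(\pi_j^O,\pi_j^{(O,O')})]\le I(\xi_{j+1};O'\mid
O_j)$. The chain rule and the triangle inequality give (i).

By exchangeability, $d_j=D(\xi_{j+1}\mid O_j)$ is non-decreasing in
$j$. Its sum is at most $C_0P$, so $d_j\le2C_0$ for $j\le3P/2$. Hence,
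for $l\le P/2$, the average of $d_{j+l}-d_j$ over $j<P$ is at most
$2C_0l/P$. The mean relative entropy in (ii) is
$\sum_{i<l}(d_{j+i}-d_j)$, which proves (ii).

For (iii), take $l=\lceil\sqrt{RP}\rceil$ and let $\xi_*$ be chosen
uniformly among $\xi_{j+1},\ldots,\xi_{j+l}$. Its law is $\pi_j^O$
given $O_j$, and $\tilde\pi_j$ given $\tilde O_j$. By concavity and
subadditivity of entropy, and by (E1),
\[
D(\xi_*\mid O_j,\tilde O_j)
\le\frac1l\,D(\xi_{j+1},\ldots,\xi_{j+l}\mid O_j,\tilde O_j)
\le d_{j+l}+\frac Rl\cdot
\]
So $I(\xi_*;\tilde O_j\mid O_j)\le d_{j+l}-d_j+R/l$, and the same bound
holds with $O_j$ and $\tilde O_j$ exchanged. We conclude as for (i).
\end{proof}

\end{document}
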